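\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sm}{\setminus}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{A linear Chv\'atal--Erd\H{o}s condition\\ for Hamilton cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-36pt}
\begin{abstract}
For a digraph $D$, let $\alpha_1(D)$ be the largest size of a vertex set containing no directed cycle, and let $\alpha_2(D)\ge\alpha_1(D)$ be the largest size of a vertex set containing no directed $2$-cycle. We prove that $D$ has a Hamilton cycle whenever its strong connectivity is at least $10^{13}\alpha_1(D)$. In particular, connectivity linear in $\alpha_2(D)$ suffices. This settles a problem of Jackson from 1987 and proves the Hamilton cycle conjecture of Jackson and Ordaz up to a constant factor. The best previous bound, due to Li and Ning, was of order $\alpha_2(\log\alpha_2)^4/(\log\log\alpha_2)^2$.
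\end{abstract}

\section{Introduction}

All digraphs here are finite and have no loops or parallel arcs, but they may have cycles of length two. Paths and cycles in a digraph are directed, and ``disjoint'' refers to vertices. Undefined terms follow \cite{BG}. A digraph $D$ is \textit{$k$-strong} if it has more than $k$ vertices and remains strongly connected after the deletion of fewer than $k$ vertices. The largest such $k$ is denoted by $\kappa(D)$. A vertex set is \textit{acyclic} if it contains no cycle of $D$. We put
\begin{align*}
\alpha_1(D)&=\max\{|X| : X\subseteq V(D) \text{ is acyclic}\},\\
\alpha_2(D)&=\max\{|X| : X\subseteq V(D) \text{ contains no $2$-cycle}\}.
\end{align*}
Thus $\alpha_1(D)\le\alpha_2(D)$. If $D$ arises from a graph $G$ by replacing each edge with a $2$-cycle, then both numbers equal the independence number $\alpha(G)$.

\medskip
One of the basic sufficient conditions for a Hamilton cycle in a graph compares its connectivity with its independence number.

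\begin{Thm}[Chv\'atal, Erd\H{o}s \cite{CE}]\label{CE}
Every graph $G$ on at least three vertices with $\kappa(G)\ge\alpha(G)$ has a Hamilton cycle.
\end{Thm}

Let $f_2(a)$ be the least integer $k$ such that every $k$-strong digraph $D$ with $\alpha_2(D)\le a$ has a Hamilton cycle. Jackson (1987) showed that this number exists.

\begin{Thm}[Jackson \cite{J}]\label{Jackson}
For every $a\ge1$, we have $f_2(a)\le 2^a(a+2)!$.
\end{Thm}

In \cite[Problem 4.1]{J}, Jackson asked for better bounds and raised the possibility that $f_2$ is linear (see also the account in \cite{AS}). Jackson and Ordaz \cite{JO} conjectured that $f_2(a)\le a+1$. K\"uhn and Osthus \cite[Conjecture 11]{KO} included this conjecture in their survey and asked for a polynomial bound as a first step. The following two bounds were obtained in 2026.

\begin{Thm}[Ai, Shi \cite{AS}]\label{AiShi}
For every $a\ge1$, we have $f_2(a)\le 12000a^2$.
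\end{Thm}

\begin{Thm}[Li, Ning \cite{LN}]\label{LiNing}
We have $f_2(a)=O\big(a(\log a)^4/(\log\log a)^2\big)$.
\end{Thm}

Ai and Shi also obtained a linear bound when the vertex set can be partitioned into $a$ complete digraphs. The proofs of Theorems~\ref{Jackson}--\ref{LiNing} all work with the undirected graph formed by the $2$-cycles.

\medskip
One step of our proof resembles a technique for a different problem. To find $2$-factors with a prescribed number of cycles in graphs, Chiba \cite[Lemma 2]{C} adapted the insertible vertices of Ainouche \cite{A} to a system of several disjoint paths and cycles, so that leftover vertices are taken in while the number of components stays fixed. We develop an insertion lemma for digraphs, in which a whole set is inserted at once, and use it to prove the following.

\begin{thm}\label{main}
Every digraph $D$ with $\kappa(D)\ge 10^{13}\alpha_1(D)$ has a Hamilton cycle.
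\end{thm}

\begin{rem}\label{rem}
Theorem~\ref{main} has the following consequences.
\begin{itemize}
\item We have $f_2(a)\le 10^{13}a$. This gives the linear bound in Jackson's problem and improves the order of magnitude in Theorem~\ref{LiNing}.
\item The hypothesis involves only the smaller invariant $\alpha_1$. Hence it also applies to digraphs with no $2$-cycles, for which $\alpha_2(D)=|V(D)|$ and Theorems~\ref{Jackson}--\ref{LiNing} give no information.
\end{itemize}
\end{rem}

The digraph obtained from $K_{a-1,a}$ by replacing each edge with a $2$-cycle has $\kappa=a-1$ and $\alpha_1=\alpha_2=a$, and it has no Hamilton cycle. So Theorem~\ref{main} is best possible up to the constant, and $f_2(a)=\Theta(a)$. We have not optimized the constant, and we do not prove the exact bound $a+1$ of Jackson and Ordaz. The known conditions are collected in Table~\ref{tab}.

\begin{table}[ht]
\centering\small
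\begin{tabular}{|l|c|c|}
\hline
 & hypothesis & sufficient connectivity\\
\hline\hline
Theorem~\ref{Jackson} (Jackson) & $\alpha_2\le a$ & $2^a(a+2)!$\\
\hline
Theorem~\ref{AiShi} (Ai and Shi) & $\alpha_2\le a$ & $12000a^2$\\
\hline
Theorem~\ref{LiNing} (Li and Ning) & $\alpha_2\le a$ & $O(a(\log a)^4/(\log\log a)^2)$\\
\hline
Theorem~\ref{main} & $\alpha_1\le a$ & $10^{13}a$\\
\hline
\end{tabular}
\caption{Connectivity conditions for Hamilton cycles in digraphs}\label{tab}
\end{table}

Section~\ref{sec:ins} introduces insertible sets. It shows that any leftover set can be covered by a fixed number of paths with fixed initial vertices, although some terminal vertices depend on the set. Section~\ref{sec:split} splits a digraph into four well-connected parts. Section~\ref{sec:var} constructs a subdigraph which accepts every possible choice of the variable terminal vertices. We prove Theorem~\ref{main} in Section~\ref{sec:proof} and record two consequences in Section~\ref{sec:notes}.

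\section{The concept of insertible sets}\label{sec:ins}

Let $D$ be a digraph with vertex set $V$. For $X,U\subseteq V$, let $N^+_U(X)$ be the set of vertices of $U\sm X$ which have an in-neighbor in $X$. We write $\alpha_1(U)$ for $\alpha_1(D[U])$ and $\delta^+(U)$ for the minimum outdegree of $D[U]$. A set $X$ is \textit{$r$-closed in $U$} if
\[
\emptyset\ne X\subseteq U\quad\text{and}\quad |N^+_U(X)|\le r .
\]
The following facts are immediate, and we often use the first two without comment.
\begin{enumerate}[(F1)]
\item If $X$ is $r$-closed in $U$, then $|X|>\delta^+(X)\ge\delta^+(U)-r$, and every $s$-closed set in $X$ is $(r+s)$-closed in $U$.
\item If $X$ is $r$-closed in $U$ and meets a set $Y\subseteq U$, then $X\cap Y$ is $r$-closed in $Y$.
\item If $X$ and $Y$ are disjoint and there is no arc from $X$ to $Y$, then every cycle in $X\cup Y$ lies in $X$ or in $Y$. In particular, $\alpha_1(X\cup Y)=\alpha_1(X)+\alpha_1(Y)$.
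\end{enumerate}

For disjoint sets $S,T$ of the same size, an \textit{$(S,T)$-linkage} is a set $\cQ$ of $|S|$ disjoint paths from $S$ to $T$. The pairing of the ends is not prescribed. The \textit{interior} of $\cQ$ is $V(\cQ)\sm(S\cup T)$.

We use the theorems of Hall, K\H{o}nig and Menger freely. We also need the following result.

\begin{Thm}[Mendelsohn, Dulmage \cite{MD}]\label{MD}
Let $S$ and $T$ be subsets of the two classes of a bipartite graph. If one matching covers $S$ and another covers $T$, then some matching covers $S\cup T$.
\end{Thm}

The first lemma is the analogue for acyclic sets of a well-known exchange property of maximum independent sets (see \cite{B}).

\begin{lem}\label{exchange}
Let $I$ be a largest acyclic subset of a set $X$, and let $Z\subseteq X\sm I$ be acyclic. Then at least $|Z|$ vertices of $I$ have an out-neighbor in $Z$, and at least $|Z|$ vertices of $I$ have an in-neighbor in $Z$.
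\end{lem}

\begin{proof}[Proof of Lemma~\ref{exchange}]
Let $N$ be either of the two sets of vertices in question. By (F3), the set $(I\sm N)\cup Z$ is acyclic. Hence $|N|\ge|Z|$.
\end{proof}

Let $X\subseteq V$. For $i=1,2,3,4$ in turn, let $I_i$ be a largest acyclic subset of $X\sm\bigcup_{h<i}I_h$. By Lemma~\ref{exchange} and Hall's theorem, there are $|I_4|$ disjoint arcs from $I_1$ to $I_4$, and also $|I_4|$ disjoint arcs from $I_3$ to $I_4$. Fix such sets of arcs $M_{14}$ and $M_{34}$. Let $P$ be the set of vertices of $I_1$ not covered by $M_{14}$, and put
\[
A=I_1\cup I_3,\qquad B=I_2\cup I_4 .
\]
We call $(A,B,P)$ a \textit{frame of $X$}. Since $|I_1|\ge|I_2|\ge|I_3|\ge|I_4|$ and $|P|=|I_1|-|I_4|$, we have
\begin{equation}\label{eq:frame}
|A|\le2\alpha_1(X),\qquad 0\le|A|-|B|\le|P|\le\alpha_1(X)-\alpha_1\big(X\sm(A\cup B)\big).
\end{equation}

Let $U$ and $F$ be disjoint subsets of $V\sm(A\cup B)$. We say that $U$ is \textit{insertible for $(A,B;F)$} if, for some $F'\subseteq F$, there is an $(A,B\cup F')$-linkage whose interior is exactly $U$. Necessarily $|F'|=|A|-|B|$. As in \cite[Lemma 2]{C}, the number of paths does not depend on what is inserted. Here, however, the paths may be rearranged during the insertion.

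\begin{lem}\label{insert}
Let $(A,B,P)$ be a frame of $X$, let $U\subseteq X\sm(A\cup B)$, and let $F\subseteq V\sm(A\cup B\cup U)$. If $U$ contains the interior of a $(P,F)$-linkage $\cQ$, then $U$ is insertible for $(A,B;F)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{insert}]
Order the vertices so that $A$ comes first, then $U$, and then $B\cup F$, and so that every path of $\cQ$ is increasing. Call an arc \textit{forward} if it is increasing, its tail lies in $A\cup U$, and its head lies in $U\cup B\cup F$. We regard the forward arcs as the edges of a bipartite graph whose classes are a copy of $A\cup U$ (the tails) and a copy of $U\cup B\cup F$ (the heads).

We first find a matching which covers the heads $U\cup B$. Let $S\subseteq U\cup I_2$, and let $Z$ consist of the vertices of $S$ which send no forward arc into $S$. Every arc inside $Z\cap U$ is decreasing, and no arc goes from $Z\cap U$ to $Z\cap I_2$. So $Z$ is acyclic. By Lemma~\ref{exchange}, at least $|Z|$ vertices of $I_1$ send a forward arc into $S$. So does every vertex of $S\sm Z\subseteq U$. By Hall's theorem, the heads $U\cup I_2$ can be matched to tails in $I_1\cup U$. Adding $M_{34}$ gives the required matching.

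Next we find a matching which covers the tails $A\cup U$. Put $U'=U\sm V(\cQ)$. Let $S\subseteq I_3\cup U'$, and let $Z$ consist of the vertices of $S$ which receive no forward arc from $S$. Again $Z$ is acyclic. By Lemma~\ref{exchange} applied in $X\sm I_1$, at least $|Z|$ vertices of $I_2$ receive a forward arc from $S$. So does every vertex of $S\sm Z\subseteq U'$. Hence the tails $I_3\cup U'$ can be matched to heads in $U'\cup I_2$. Adding $M_{14}$ and the arcs of $\cQ$ gives the required matching.

By Theorem~\ref{MD}, a single matching covers the tails $A\cup U$ and the heads $U\cup B$. Its arcs are increasing, so they contain no cycle of $D$. They therefore form an $(A,B\cup F')$-linkage with interior $U$, where $F'$ is the set of covered vertices of $F$.
\end{proof}

\section{Splitting the vertex set}\label{sec:split}

From now on, let $c=2000$. The next lemma will keep several linkages disjoint from each other. Random splitting was applied to this problem in \cite{AS,LN}. Our encoding of separations by short words is a variant, for $\alpha_1$, of the encoding of Li and Ning \cite[Section 3]{LN}.

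\begin{lem}\label{split}
Let $a\ge1$ be an integer, let $D$ be a digraph on $V$ with $\alpha_1(D)\le a$, and let $L\subseteq V$. Then there is a partition $V=V_1\cup V_2\cup V_3\cup V_4$ such that the following hold for every $i$ and every integer $r\ge a$.
\begin{enumerate}[{\upshape(i)}]
\item Every vertex of outdegree at least $cr$ has more than $r$ out-neighbors in $V_i$. The same holds for indegree and in-neighbors.
\item For every $r$-closed set $X$ in $V_i$, there is a set $X^*\subseteq V$ with
\[
|N^+_V(X^*)|\le cr,\qquad X^*\cap V_i\subseteq X,\qquad |X\sm X^*|\le cr,
\]
and with $X^*\cap L=\emptyset$ if $X\cap L=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{split}]
Fix an ordering of $V$. We define \textit{valid} words over the alphabet $\{\mathtt x,\mathtt y,\mathtt w,\mathtt o\}$ recursively, starting with the empty word. Each letter of a valid word labels one vertex. For a valid word $\sigma$, let
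\begin{itemize}
\item $Q_\sigma$ be the set of labeled vertices,
\item $X_\sigma$ be the set of vertices outside $Q_\sigma$ with an in-neighbor labeled $\mathtt x$, and
\item $Y_\sigma$ be the set of vertices outside $Q_\sigma\cup X_\sigma$ with an out-neighbor labeled $\mathtt y$.
\end{itemize}
If these three sets cover $V$, then $\sigma$ is \textit{complete} and is not extended. Otherwise, appending any letter to $\sigma$ gives a valid word, and the new letter labels the first vertex outside the three sets.

Let $\Omega_r$ be the set of valid words of length at most $100r$ with at most $2r$ letters different from $\mathtt o$. Then
\[
|\Omega_r|\le(100r+1)\,3^{2r}\sum_{s\le2r}\binom{100r}{s}\le101^r(150e)^{2r}\le e^{17r}.
\]
Place each vertex in one of $V_1,\dots,V_4$ uniformly and independently at random. For $r\ge a$, $\sigma\in\Omega_r$ and $1\le i\le4$, consider the following statements.
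\begin{enumerate}[(a)]
\item If $\sigma$ has length $100r$, then some vertex labeled $\mathtt o$ lies in $V_i$.
\item If the last vertex labeled by $\sigma$ has at least $800r$ out-neighbors, then more than $r$ of them lie in $V_i$; and likewise for in-neighbors.
\item If $|X_\sigma\cap L|\ge800r$, then $|X_\sigma\cap L\cap V_i|>r$.
\item If there are $800r$ disjoint arcs from $X_\sigma$ to $Y_\sigma$, then there are more than $r$ disjoint arcs from $X_\sigma\cap V_i$ to $Y_\sigma\cap V_i$.
\end{enumerate}
Statement (a) fails with probability at most $(3/4)^{98r}<e^{-24r}$. By the Chernoff bound, each of (c), (d) and the two halves of (b) fails with probability at most
\[
\Pr\big(\mathrm{Bin}(800r,1/16)\le r\big)\le\exp\big(-(49r)^2/(100r)\big)<e^{-24r}.
\]
Since $20\sum_{r\ge1}e^{-7r}<1$, we can fix a partition for which all the statements hold.

Let $X,Y\subseteq V$ be disjoint sets with no arc from $X$ to $Y$, and suppose that $W=V_i\sm(X\cup Y)$ has at most $r$ vertices. Build a valid word by labeling each successive vertex $\mathtt x$, $\mathtt y$ or $\mathtt w$ if it lies in $X$, $Y$ or $W$, respectively, and $\mathtt o$ otherwise. Arcs between vertices labeled $\mathtt x$ go from later to earlier vertices, and arcs between vertices labeled $\mathtt y$ go from earlier to later ones. By (F3), the vertices with these two labels form an acyclic set. Thus at most $a+r\le2r$ letters differ from $\mathtt o$. No vertex labeled $\mathtt o$ lies in $V_i$, so by (a) the construction ends with a complete word $\sigma\in\Omega_r$. As there is no arc from $X$ to $Y$,
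\begin{equation}\label{eq:word}
X_\sigma\cap Y=\emptyset\quad\text{and}\quad Y_\sigma\cap X=\emptyset .
\end{equation}

To prove (i), suppose that $v$ has at most $r$ out-neighbors in $V_i$. Apply the construction with $X=\{v\}$ and $Y=V_i\sm(X\cup N^+_V(X))$. We have $v\notin Y_\sigma$ by \eqref{eq:word}, and $v\notin X_\sigma$ because no other vertex is labeled $\mathtt x$. Hence $v\in Q_\sigma$. By (b), applied to the initial segment of $\sigma$ ending at $v$, the outdegree of $v$ is less than $800r$. For indegrees, use the same argument with $Y=\{v\}$ and with $X$ the set of vertices of $V_i\sm\{v\}$ which send no arc to $v$.

To prove (ii), apply the construction with $W=N^+_{V_i}(X)$ and $Y=V_i\sm(X\cup W)$. By \eqref{eq:word}, every arc from $X_\sigma\cap V_i$ to $Y_\sigma\cap V_i$ has an end in $W$. By (d) and K\H{o}nig's theorem, some set $K$ of fewer than $800r$ vertices meets every arc from $X_\sigma$ to $Y_\sigma$. If $X\cap L=\emptyset$, put $K'=X_\sigma\cap L$; then $K'\cap V_i\subseteq W$, so $|K'|<800r$ by (c). Otherwise put $K'=\emptyset$. Let
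\[
W^*=Q_\sigma\cup W\cup K\cup K',\qquad X^*=X_\sigma\sm W^* .
\]
Then $|W^*|\le cr$, and $W^*$ contains both $N^+_V(X^*)$ and $X\sm X^*$. The other assertions follow from \eqref{eq:word} and the choice of $K'$.
\end{proof}

\section{Linkages with variable initial vertices}\label{sec:var}

Throughout this section, $a$ is a positive integer, and
\[
\mu=5c=10^4,\qquad \rho=5\mu a=5\cdot10^4a .
\]
The following lemma deals with the variable set $F'$ produced by Lemma~\ref{insert}.

\begin{lem}\label{flex}
Let $D$ be a digraph on $V$ with $\alpha_1(D)\le a$ and $\delta^+(V)\ge30000\rho$, and let $0\le q\le p\le a$ be integers. Then there are a set $H\subseteq V$ and disjoint subsets $S,E,F$ of $H$ with
\[
1\le|S|\le3a,\qquad |E|=|S|+q,\qquad |F|=p,
\]
such that for every $q$-subset $F'$ of $F$ there is an $(S\cup F',E)$-linkage with vertex set $H$.
\end{lem}

It is easy to route $F'$ to a fixed set if the paths need not cover anything (Lemma~\ref{route}). We insert the unused vertices by Lemma~\ref{insert}, which creates $|P|$ new variable ends. These are absorbed by matchings in a highly connected bipartite graph (Lemma~\ref{match}). The main point is to make $|P|$ small enough for such a graph to exist. Lemma~\ref{deep} does this: it finds a number $j$ for which $|P|\le a/j$ and suitable vertices send many arcs into a set of only $O(aj)$ vertices.

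\begin{lem}\label{route}
Let $0\le q\le p$, and let $D$ be a digraph on $V\ne\emptyset$ with $\delta^+(V)\ge p+q$. Then there are disjoint sets $F$ and $T$ with $|F|=p$ and $|T|=q$ such that $D$ has an $(F',T)$-linkage for every $q$-subset $F'$ of $F$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{route}]
We may assume that $p\ge1$. Let $X$ be a minimal $q$-closed set in $V$, and put $T=N^+_V(X)$. By (F1), $|X|>p$. We have $|T|=q$, since otherwise a vertex could be removed from $X$. Let $F$ be any $p$-subset of $X$, and let $F'$ be a $q$-subset of $F$. Suppose that a set $W$ with $|W|<q$ meets every path from $F'$ to $T$. The vertices reachable from $F'\sm W$ in $D-W$ form a $(q-1)$-closed set contained in $X$. By minimality this set is $X$, contrary to $|T|=q$. Menger's theorem completes the proof.
\end{proof}

For the next lemma we need three known results. A \textit{$d$-superconcentrator} is an acyclic digraph with $d$ inputs and $d$ outputs, all distinct, in which there is a linkage from any set of inputs to any equally large set of outputs.

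\begin{Thm}[Pippenger \cite{P}]\label{Pip}
For every $d\ge1$ there is a $d$-superconcentrator with at most $40d$ arcs.
\end{Thm}

\begin{Thm}[Thomas, Wollan \cite{TW}]\label{TW}
In a $10k$-connected graph, any $k$ disjoint pairs of vertices can be joined by $k$ disjoint paths, one for each pair.
\end{Thm}

\begin{Thm}[Mader \cite{M}]\label{Mader}
Every graph of average degree at least $4k$ has a $k$-connected subgraph.
\end{Thm}

The use of a sparse, robustly matchable template below follows an idea of Montgomery \cite{Mo}. Theorem~\ref{Mader} will supply the graph $\Gamma$.

\begin{lem}\label{match}
Let $d\ge1$ and $0\le q\le d$. Let $\Gamma$ be a $1400d$-connected bipartite graph with classes $T$ and $R$. Let $F\subseteq R$ and $W\subseteq T$ satisfy $|F|=d$ and $|W|\le d$. Then there is a set $K$ with $F\subseteq K\subseteq V(\Gamma)\sm W$ such that $\Gamma[K\sm F']$ has a perfect matching for every $q$-subset $F'$ of $F$.
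\end{lem}

\begin{proof}[Proof of Lemma~\ref{match}]
Take a superconcentrator from Theorem~\ref{Pip} without isolated vertices, and fix a set $I$ of $d-q$ inputs. Define a bipartite graph $\Lambda$ as follows. Each vertex $v$ gives two adjacent vertices $v^+$ and $v^-$, and each arc $uv$ gives an edge $u^+v^-$. For each $u\in I$, add a vertex $u^*$ adjacent to $u^-$. For each output $o$, add a vertex $o^*$ adjacent to $o^+$. Then $\Lambda$ has at most $162d$ vertices and at most $122d$ edges.

After any $q$ of the vertices $o^*$ are deleted, $\Lambda$ has a perfect matching. Indeed, take a linkage from $I$ to the other $d-q$ outputs. Use the edges corresponding to its arcs, the edges at the remaining starred vertices, and the edges $v^+v^-$ for all $v$ outside the linkage.

Map $V(\Lambda)$ injectively into $V(\Gamma)\sm W$, sending the class containing the vertices $o^*$ into $R$, the other class into $T$, and the vertices $o^*$ onto $F$. For each end of each edge of $\Lambda$, choose a neighbor of its image, so that these neighbors are distinct and lie outside $W$ and the image of $V(\Lambda)$. All this is possible because $\Gamma$ has minimum degree at least $1400d$. Deleting $W$ and the image of $V(\Lambda)$ leaves a $1220d$-connected graph. By Theorem~\ref{TW}, we obtain a subdivision of $\Lambda$ in $\Gamma-W$. Let $K$ be its vertex set.

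Each edge of $\Lambda$ has become a path between $T$ and $R$, and hence a path of odd length. Such a path has a perfect matching, and so does its interior. Therefore each of the matchings of $\Lambda$ found above yields a perfect matching of the corresponding graph $\Gamma[K\sm F']$.
\end{proof}

\begin{lem}\label{deep}
Let $D$ be as in Lemma~\ref{flex}. Then there are positive integers $j$ and $b\le a$, a nonempty set $X\subseteq V$, and disjoint sets $L,R\subseteq V$ with the following properties.
\begin{enumerate}[{\upshape(i)}]
\item $\delta^+(X)\ge c\rho$ and $\alpha_1(X)\le b$, and every frame $(A,B,P)$ of $X$ has $|P|\le b/j$.
\item Any two $\mu b$-closed sets in $X$ intersect, and every such set meets $L$.
\item $|R|\le8\rho j$, and every vertex of $L$ has at least $27000\rho$ out-neighbors in $R$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{deep}]
We construct sets $V=X_1\supsetneq Y_1\supseteq X_2\supsetneq Y_2\supseteq\cdots$ with $\delta^+(X_i)\ge(c+6)\rho$. Given $X_i$, choose $Y_i$ among the proper subsets of $X_i$ which are $3\rho$-closed in $X_i$ so that $\alpha_1(Y_i)$ is as small as possible. Such subsets exist, since we may delete a single vertex. Let $L_i$ be the set of vertices of $Y_i$ with fewer than $(c+11)\rho$ out-neighbors in $Y_i$. If some $5\rho$-closed set in $Y_i$ is disjoint from $L_i$, let $X_{i+1}$ be such a set; it has the required minimum outdegree. Otherwise stop.

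Suppose that the construction stops at $i=j$. Put $Y=Y_j$, $L=L_j$ and $R=N^+_V(Y)$. Then $Y$ is $8\rho j$-closed in $V$, and every vertex of $L$ has at least $(30000-c-11)\rho$ out-neighbors in $R$. Thus (iii) holds. Moreover, $\delta^+(Y)\ge(c+3)\rho$, and
\begin{equation}\label{eq:stop}
\text{every $5\rho$-closed set in $Y$ meets $L$.}
\end{equation}

We shall choose $X$ and $b$ so that (i) holds, every $\mu b$-closed set in $X$ meets $L$, and
\begin{equation}\label{eq:half}
\alpha_1(Z)>\alpha_1(X)/2\quad\text{for every $2\mu b$-closed set $Z$ in $X$.}
\end{equation}
This suffices. Indeed, suppose that $Z_1$ and $Z_2$ are disjoint $\mu b$-closed sets in $X$. By (F1), $|Z_2|>\mu b$, so $Z_2'=Z_2\sm N^+_X(Z_1)$ is $2\mu b$-closed in $X$. There is no arc from $Z_1$ to $Z_2'$, and so (F3) contradicts \eqref{eq:half}.

\medskip\noindent
\textbf{Case 1.} $\alpha_1(Y\sm W)>a/j$ for every set $W$ with $|W|\le\rho$.

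The $j$ differences $\alpha_1(X_i)-\alpha_1(Y_i)$ have sum at most $a$. Choose $i$ for which the difference is at most $a/j$, and put $X=X_i$ and $b=a$. By the choice of $Y_i$, every $3\rho$-closed set $Z$ in $X$ has $\alpha_1(Z)\ge\alpha_1(Y_i)\ge\alpha_1(Y)$. Hence
\begin{equation}\label{eq:two}
\alpha_1(Z)\ge\alpha_1(X)-a/j\quad\text{and}\quad\alpha_1(Z)>a/j .
\end{equation}
Adding these inequalities gives \eqref{eq:half}. For a frame $(A,B,P)$ of $X$, the set $X\sm(A\cup B)$ is $4a$-closed in $X$. So (i) follows from \eqref{eq:frame} and \eqref{eq:two}.

Let $Z$ be $\mu b$-closed in $X$. If $Z\cap Y=\emptyset$, then (F3), \eqref{eq:two} and the assumption of this case give
\[
\alpha_1(X)\ge\alpha_1(Z)+\alpha_1\big(Y\sm N^+_X(Z)\big)>\alpha_1(X),
\]
which is impossible. Hence $Z\cap Y$ is $\mu b$-closed in $Y$, and it meets $L$ by \eqref{eq:stop}.

\medskip\noindent
\textbf{Case 2.} $\alpha_1(Y')\le a/j$ for some $Y'=Y\sm W$ with $|W|\le\rho$.

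The set $Y'$ is nonempty. Choose a nonempty set $X\subseteq Y'$ which minimizes
\[
|N^+_{Y'}(X)|+5\mu j\,\alpha_1(X),
\]
and put $b=j\alpha_1(X)\le a$. Comparison with $Y'$ shows that $|N^+_{Y'}(X)|\le5\mu a=\rho$. So $X$ is $2\rho$-closed in $Y$. It follows that $\delta^+(X)\ge c\rho$, and by \eqref{eq:stop} every $\mu b$-closed set in $X$ meets $L$. Every frame of $X$ has $|P|\le\alpha_1(X)=b/j$, so (i) holds. Finally, if $Z$ is $2\mu b$-closed in $X$, then the choice of $X$ gives
\[
5\mu j\big(\alpha_1(X)-\alpha_1(Z)\big)\le|N^+_{Y'}(Z)|-|N^+_{Y'}(X)|\le2\mu b=2\mu j\,\alpha_1(X).
\]
Thus $\alpha_1(Z)\ge\frac35\alpha_1(X)$, which proves \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flex}]
Take $j,b,X,L,R$ from Lemma~\ref{deep}. Let $(A,B,P)$ be a frame of $X$, and put $J=A\cup B$ and $d=|P|$. Then $|J|\le4b$ and $d\le b/j$. Apply Lemma~\ref{split} to $D[X]$, with $b$ and $L\cap X$ in place of $a$ and $L$, and denote the parts by $X_1,\dots,X_4$. Since $\delta^+(X)\ge c\rho$,
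\begin{equation}\label{eq:deg}
\text{every vertex of $X$ has more than $\rho$ out-neighbors in each $X_i$.}
\end{equation}
Put $O=X_1\sm J$. By \eqref{eq:deg}, every $b$-closed set in $O$ has more than $\rho-5b>\mu b$ vertices.

\begin{claim}\label{c1}
Any two $b$-closed sets in $O$ intersect, and every such set meets $L$.
\end{claim}

A $b$-closed set $Z$ in $O$ is $5b$-closed in $X_1$. Let $Z^*$ be given by Lemma~\ref{split}(ii) with $r=5b$, so that $cr=\mu b$. Since $|Z|>\mu b$, the set $Z^*$ is nonempty and hence $\mu b$-closed in $X$. By Lemma~\ref{deep}(ii), $Z^*$ meets $L$, and therefore so does $Z$. For two such sets $Z_1$ and $Z_2$, the set $Z_1^*\cap Z_2^*$ is nonempty by Lemma~\ref{deep}(ii), so it is $2\mu b$-closed in $X$. By \eqref{eq:deg} it contains a vertex of $X_1$, and this vertex lies in $Z_1\cap Z_2$. This proves Claim~\ref{c1}.

The next step is an uncrossing argument of the kind used for tangles in \cite{RS}.

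\begin{claim}\label{c2}
There is a set $T\subseteq L\cap O$ with $|T|=b$ such that
\begin{equation}\label{eq:T}
|N^+_O(Z)|\ge|T\sm Z|\quad\text{for every nonempty set $Z\subseteq O$.}
\end{equation}
\end{claim}

Choose $T\subseteq L\cap O$ maximal subject to $|T|\le b$ and \eqref{eq:T}, and suppose that $|T|<b$. Call a nonempty set $Z\subseteq O$ \textit{tight} if equality holds in \eqref{eq:T}; for example, $O$ is tight. Two tight sets $Z_1,Z_2$ intersect by Claim~\ref{c1}. By the submodularity of $|N^+_O(\cdot)|$,
\begin{align*}
|N^+_O(Z_1\cap Z_2)|+|N^+_O(Z_1\cup Z_2)|&\le|T\sm Z_1|+|T\sm Z_2|\\
&=|T\sm(Z_1\cap Z_2)|+|T\sm(Z_1\cup Z_2)|,
\end{align*}
so $Z_1\cap Z_2$ is tight. Hence the intersection $Z_0$ of all tight sets is tight. By the maximality of $T$, each vertex of $(L\cap O)\sm T$ lies outside some tight set. Thus $Z_0\sm T$ is disjoint from $L$. It is nonempty because $|Z_0|>\mu b$, and
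\[
|N^+_O(Z_0\sm T)|\le|T\sm Z_0|+|T\cap Z_0|<b .
\]
This contradicts Claim~\ref{c1}, and Claim~\ref{c2} follows.

\begin{claim}\label{c3}
There are sets $K\subseteq(T\cup R)\sm J$ and $F_0\subseteq K\cap R$, and a $(P,F_0)$-linkage $\cQ$ with interior in $O\sm K$, with the following property. For every $F_0'\subseteq F_0$ of size $|A|-|B|$, the set $K\sm F_0'$ can be partitioned into disjoint arcs from $T$ to $R$.
\end{claim}

If $d=0$, take all these objects to be empty. Let $d\ge1$, and consider the undirected bipartite graph formed by the arcs from $T$ to $R\sm J$. By Lemma~\ref{deep}(iii), it has at least $26000\rho b$ edges and at most $9\rho j$ vertices. Its average degree is therefore at least $5600b/j\ge5600d$. By Theorem~\ref{Mader}, it has a $1400d$-connected subgraph $\Gamma$. Put $T_\Gamma=T\cap V(\Gamma)$, and note that $|T_\Gamma|\ge d$.

There are $d$ disjoint paths from $P$ to $T_\Gamma$ in $D[P\cup O]$. Otherwise some set $W$ with $|W|<d$ meets all such paths. By \eqref{eq:deg}, a vertex of $P\sm W$ has an out-neighbor $v\in O\sm W$. The set $Z$ of vertices reachable from $v$ in $D[O\sm W]$ is disjoint from $T_\Gamma$. So $|N^+_O(Z)|<d\le|T\sm Z|$, contrary to \eqref{eq:T}.

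Stop each of the $d$ paths at its first vertex in $\Gamma$, and let $W_0$ be the set of resulting ends which lie in $T$. Extend each path ending in $W_0$ by one arc to a vertex of $R\cap V(\Gamma)$. The minimum degree of $\Gamma$ allows us to keep the paths disjoint. We obtain a $(P,F_0)$-linkage $\cQ$ with $F_0\subseteq R\cap V(\Gamma)$, whose interior lies in $O$ and meets $\Gamma$ only in $W_0$. Now Lemma~\ref{match}, with $F_0$, $W_0$ and $|A|-|B|$ in place of $F$, $W$ and $q$, gives $K$. This proves Claim~\ref{c3}.

\medskip
We have $|K\cap T|\le b$ and $|K\cap R|=|K\cap T|+|A|-|B|\le2b$. By \eqref{eq:deg}, the set $O'=X_2\sm(J\cup K)$ is nonempty and $\delta^+(O')\ge\rho-7b\ge p+q$. Apply Lemma~\ref{route} to $D[O']$, and denote the resulting sets by $F$ and $T'$. Define
\[
H=X\cup K,\qquad S=A\cup(K\cap T),\qquad E=B\cup(K\cap R)\cup T' .
\]
The sets $S,E,F$ are disjoint and have the required sizes.

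Let $F'$ be a $q$-subset of $F$. Take an $(F',T')$-linkage $\cQ'$ in $D[O']$, and put
\[
U=X\sm\big(J\cup K\cup V(\cQ')\big).
\]
Since $U$ contains the interior of $\cQ$, Lemma~\ref{insert} gives an $(A,B\cup F_0')$-linkage with interior $U$, for some $F_0'\subseteq F_0$ of size $|A|-|B|$. Add to it the paths of $\cQ'$ and the arcs which partition $K\sm F_0'$ by Claim~\ref{c3}. The result is an $(S\cup F',E)$-linkage with vertex set $H$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V=V(D)$ and $a=\alpha_1(D)$. Take the partition $V_1,\dots,V_4$ given by Lemma~\ref{split} with $L=\emptyset$. All indegrees and outdegrees of $D$ are at least $10^{13}a$, so
\begin{equation}\label{eq:top}
\text{every vertex has more than $5\cdot10^9a$ in- and out-neighbors in each $V_i$.}
\end{equation}

We first show that each $D[V_i]$ is $50a$-strong. If not, then $V_i$ has a partition $X\cup W\cup Y$ with $X,Y\ne\emptyset$, $|W|<50a$, and no arc from $X$ to $Y$. By \eqref{eq:top}, both $X$ and $Y$ have more than $10^5a$ vertices. Lemma~\ref{split}(ii) with $r=50a$ gives a nonempty set $X^*$, disjoint from $Y$, with $|N^+_V(X^*)|\le10^5a$. Then $D-N^+_V(X^*)$ is not strongly connected, contrary to the hypothesis.

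This has the following consequence.
\begin{enumerate}
\item[$(*)$] Let $S',T',W\subseteq V$, where $S'$ and $T'$ are disjoint, $|S'|=|T'|\le5a$ and $|W|\le30a$. Then, for each $i$, there is an $(S',T')$-linkage with interior in $V_i\sm W$.
\end{enumerate}
Indeed, let $W'$ be any set of fewer than $|S'|$ vertices. Then $V_i\sm(W\cup W'\cup S'\cup T')$ induces a strongly connected digraph, and by \eqref{eq:top} it contains an in-neighbor and an out-neighbor of every vertex. So $W'$ does not separate $S'$ from $T'$ in $D[S'\cup T'\cup(V_i\sm W)]$, and Menger's theorem applies.

\medskip
Let $(A,B,P)$ be a frame of $V$, and put $J=A\cup B$. By \eqref{eq:top}, we have $\delta^+(V_1\sm J)\ge1.5\cdot10^9a=30000\rho$. Apply Lemma~\ref{flex} to $D[V_1\sm J]$ with $p=|P|$ and $q=|A|-|B|$, obtaining $H,S,E,F$. Put
\[
m=|A|+|S|=|B|+|E| .
\]
Then $2\le m\le5a$.

Next we choose distinct vertices $z_0$ and $x_h,y_h,z_h$ $(1\le h\le m-1)$ in $V_3\sm J$ such that
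\begin{equation}\label{eq:switch}
\text{all four arcs from $\{z_{h-1},y_h\}$ to $\{x_h,z_h\}$ are present.}
\end{equation}
Choose $z_0$ arbitrarily. Given $z_{h-1}$, take a set $N$ of $2a+1$ unused out-neighbors of $z_{h-1}$ in $V_3\sm J$. If every vertex of $D[N]$ had outdegree at most one, then the cycles of $D[N]$ would be disjoint. Deleting one vertex from each would leave an acyclic set of size at least $a+1$. Hence some $y_h\in N$ has two out-neighbors $x_h,z_h\in N$, as required. Let $Z$ be the set of the $3m-2$ chosen vertices, and put
\[
Z_{\rm in}=\{z_0,y_1,\dots,y_{m-1}\},\qquad Z_{\rm out}=\{x_1,\dots,x_{m-1},z_{m-1}\}.
\]

By $(*)$, there are a $(P,F)$-linkage $\cQ_2$, a $(B\cup E,Z_{\rm in})$-linkage $\cQ_3$ and a $(Z_{\rm out},A\cup S)$-linkage $\cQ_4$ such that the interior of $\cQ_i$ lies in $V_i\sm(J\cup Z)$. Let
\[
U=V\sm\big(J\cup H\cup Z\cup V(\cQ_3)\cup V(\cQ_4)\big).
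\]
The set $U$ contains the interior of $\cQ_2$, so it is insertible for $(A,B;F)$ by Lemma~\ref{insert}. Take an $(A,B\cup F')$-linkage with interior $U$, where $F'\subseteq F$ and $|F'|=q$. By Lemma~\ref{flex}, there is an $(S\cup F',E)$-linkage with vertex set $H$. These two linkages meet exactly in $F'$, and their union is an $(A\cup S,B\cup E)$-linkage with vertex set $J\cup U\cup H$. Joining it to $\cQ_4$ and $\cQ_3$, we obtain a $(Z_{\rm out},Z_{\rm in})$-linkage which covers every vertex except $z_1,\dots,z_{m-2}$.

For each $h$, add two disjoint arcs from $\{z_{h-1},y_h\}$ to $\{x_h,z_h\}$. By \eqref{eq:switch}, there are two ways to do this for each $h$. Every choice gives a spanning set of disjoint cycles, each of which contains an added arc. Make the choices so that the number of cycles is as small as possible. The two arcs added for $h$ lie on the same cycle, since otherwise the other choice for $h$ would merge their cycles. For $1\le h\le m-2$, the vertex $z_h$ is incident with an arc added for $h$ and with an arc added for $h+1$. Hence all the added arcs lie on one cycle, and this is a Hamilton cycle of $D$.
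\end{proof}

\section{Notes on other spanning structures}\label{sec:notes}

Theorem~\ref{main} also gives linear conditions for covering a digraph with a prescribed number of paths or cycles.

\begin{cor}\label{cor}
Let $k$ be a positive integer, and let $D$ be a digraph.
\begin{enumerate}[{\upshape(i)}]
\item If $\kappa(D)\ge10^{13}(\alpha_1(D)+k)+2k$, then $D$ has a spanning $(S,T)$-linkage for any two disjoint $k$-sets $S$ and $T$.
\item If $\kappa(D)\ge10^{13}\alpha_2(D)+2(k-1)$, then $V(D)$ can be partitioned into exactly $k$ cycles, where $2$-cycles are allowed.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), write $S=\{s_1,\dots,s_k\}$ and $T=\{t_1,\dots,t_k\}$, and let $D'=D-(S\cup T)$. Add to $D'$ new vertices $u_1,\dots,u_k$, where $u_i$ has the same out-neighbors in $D'$ as $s_i$ and the same in-neighbors in $D'$ as $t_i$. The resulting digraph is $(\kappa(D)-2k)$-strong and has $\alpha_1\le\alpha_1(D)+k$. By Theorem~\ref{main} it has a Hamilton cycle. Cutting this cycle at $u_1,\dots,u_k$ gives the required linkage.

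For (ii), every set of more than $\alpha_2(D)$ vertices contains a $2$-cycle. So we may remove $k-1$ disjoint $2$-cycles and apply Theorem~\ref{main} to the remaining digraph.
\end{proof}

Taking $k=1$ in (i), we see that connectivity linear in $\alpha_1(D)$ guarantees a Hamilton path from any vertex to any other vertex.

\begin{thebibliography}{99}

\bibitem{AS}
J.~Ai, Y.~Shi,
\textit{A quadratic refinement of Jackson's Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs},
arXiv:2606.08401 (2026).

\bibitem{A}
A.~Ainouche,
\textit{An improvement of Fraisse's sufficient condition for hamiltonian graphs},
J.~Graph Theory \textbf{16} (1992) 529--543.

\bibitem{BG}
J.~Bang-Jensen, G.~Gutin,
``Digraphs: Theory, Algorithms and Applications,'' 2nd ed., Springer, London, 2009.

\bibitem{B}
C.~Berge,
``Graphs and Hypergraphs,'' North-Holland, Amsterdam, 1973.

\bibitem{C}
S.~Chiba,
\textit{On degree sum conditions for 2-factors with a prescribed number of cycles},
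arXiv:1705.02819 (2017).

\bibitem{CE}
V.~Chv\'atal, P.~Erd\H{o}s,
\textit{A note on hamiltonian circuits},
Discrete Math. \textbf{2} (1972) 111--113.

\bibitem{J}
B.~Jackson,
\textit{A Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs},
J.~Combin. Theory Ser.~B \textbf{43} (1987) 245--252.

\bibitem{JO}
B.~Jackson, O.~Ordaz,
\textit{Chv\'atal--Erd\H{o}s conditions for paths and cycles in graphs and digraphs. A survey},
Discrete Math. \textbf{84} (1990) 241--254.

\bibitem{KO}
D.~K\"uhn, D.~Osthus,
\textit{A survey on Hamilton cycles in directed graphs},
European J.~Combin. \textbf{33} (2012) 750--766.

\bibitem{LN}
C.~Li, B.~Ning,
\textit{A near-linear Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs},
arXiv:2610.10292 (2026).

\bibitem{M}
W.~Mader,
\textit{Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte},
Abh. Math. Sem. Univ. Hamburg \textbf{37} (1972) 86--97.

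\bibitem{MD}
N.S.~Mendelsohn, A.L.~Dulmage,
\textit{Some generalizations of the problem of distinct representatives},
Canad. J.~Math. \textbf{10} (1958) 230--241.

\bibitem{Mo}
R.~Montgomery,
\textit{Spanning trees in random graphs},
Adv. Math. \textbf{356} (2019) 106793.

\bibitem{P}
N.~Pippenger,
\textit{Superconcentrators},
SIAM J.~Comput. \textbf{6} (1977) 298--304.

\bibitem{RS}
N.~Robertson, P.D.~Seymour,
\textit{Graph minors. X. Obstructions to tree-decomposition},
J.~Combin. Theory Ser.~B \textbf{52} (1991) 153--190.

\bibitem{TW}
R.~Thomas, P.~Wollan,
\textit{An improved linear edge bound for graph linkages},
European J.~Combin. \textbf{26} (2005) 309--324.

\end{thebibliography}
\end{document}
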